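\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Singular loci of orbit closures in minimal rank]{Singular loci of orbit closures
for spherical subgroups of minimal rank and for square-zero matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group and let $H$ be a connected spherical subgroup of
minimal rank, for instance the centralizer in $GL_n$ of a matrix of square zero.
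The closures of the $H$-orbits in the flag variety generalize Schubert varieties.
We determine their singular and rationally singular loci.
First, we characterize the rationally smooth points by counting invariant curves.
Second, we show that an orbit closure is rationally smooth exactly when its Betti numbers
are symmetric. Third, we characterize the smooth points. For $G$ simply laced the criterion
is combinatorial; rational smoothness does not imply smoothness, and the only obstruction
comes from one subgroup of $GL_4$. Finally, we determine both loci for the closure in
$\gl_n$ of an arbitrary Borel orbit of square-zero matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgroups of minimal rank and singularities of their orbit closures}
\label{intro}
Let $G$ be a connected reductive group over $\C$ and let $\B$ be its flag variety.
A closed subgroup $H\subset G$ is {\em spherical} if it has an open orbit in $\B$, and then
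it has finitely many orbits. It has {\em minimal rank} if moreover a point of the open orbit
is fixed by a maximal torus of $H$. We always assume that $H$ is connected.
Up to smooth morphisms, the $H$-orbit closures in $\B$ have the same singularities as the
closures of the orbits of a Borel subgroup in $G/H$.

The subgroups of minimal rank were classified by Ressayre \cite{Re}. They include the
parabolic subgroups, whose orbit closures are Schubert varieties, and the symmetric subgroups
$Sp_{2n}\subset SL_{2n}$, $SO_{2n-1}\subset SO_{2n}$, $F_4\subset E_6$. For $G$ simply laced,
they also include the connected centralizers of the nilpotent elements of height two
\cite[\S2]{BP}. Thus the irreducible components of the Springer fibers and Hessenberg
varieties of such elements are orbit closures of this kind.

All these orbit closures are normal (see \cite[\S2.1]{Re}), but their singular loci have been
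determined only in particular cases. For Schubert varieties one has the criteria of
Carrell--Peterson \cite{Ca} and Kumar \cite{Ku}, and Peterson's theorem that rationally smooth
points are smooth when $G$ is simply laced \cite{CK}. Hultman \cite{Hu} extended the
Carrell--Peterson criteria to the above symmetric subgroups. McGovern \cite{Mc} showed that
smoothness and rational smoothness agree for $Sp_{2n}$, and left this question open for
Hultman's remaining cases.

For the centralizer of a matrix $u$ with $u^2=0$, Fresse and Melnikov \cite{FM} proved that
the smooth components of the Springer fiber of $u$ are those with palindromic Poincar\'e
polynomial. Fresse \cite{Fr} described the singular locus of every orbit closure contained in
this Springer fiber (see also \cite{MM}). These results concern upper triangular matrices of a
fixed rank. For general Borel orbits of square-zero matrices, tangent spaces and small examples
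were studied by Bender \cite{Be} and Boos \cite{Bo}, but to our knowledge no criterion was
known. In this article we solve the problem for all connected subgroups of minimal rank, and for
all Borel orbits of square-zero matrices, including the points of the closure where the rank
drops.

\subsection{Representation of the orbits by torus fixed points}
\label{setup}
By \cite[Proposition 3.1]{Re}, we have $H=KU$, where $U$ is the unipotent radical of a
parabolic subgroup $P=LU$ and $K$ is a reductive subgroup of the Levi factor $L$.
The connected center $Z(L)^\circ$ normalizes $H$, hence it preserves each of the finitely many
$H$-orbits. So we may suppose that $Z(L)^\circ\subset K$. By \cite[\S4.1]{Re}, the group $H$ is
then standard in the following sense.

Let $K$ be connected and reductive, with $Z(L)^\circ\subset K\subset L$. Let $S\subset T$ be
maximal tori of $K$ and $L$. Write the root system of $(G,T)$ as
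$\Phi=\Phi_L\sqcup\Phi^+\sqcup\Phi^-$, where $\Phi_L$ and $\Phi^+=-\Phi^-$ are the sets of roots
of $L$ and $U$. We call $H=KU$ {\em standard} if $\Phi_L$ is partitioned into {\em singletons}
$\{\alpha\}$ and {\em pairs} $\{\alpha,\alpha'\}$ in such a way that, for suitable nonzero root
vectors $X_\alpha$, the root spaces of $(K,S)$ are the corresponding lines
\[\C X_\alpha\qquad\mbox{and}\qquad \C(X_\alpha+X_{\alpha'}).\]

From now on $H$ is standard. Every $H$-orbit contains a $T$-fixed point
(Lemma \ref{curves}). For $x,z\in\B^T$ we write $x\preceq z$ if $x\in\ov{Hz}$.
Let $\Phi_z\subset\Phi$ be the set of weights of $T$ in the tangent space $T_z\B$.
Let $\Omega_z$ consist of the roots in $\Phi_z\cap\Phi^-$, together with one root chosen in each
pair contained in $\Phi_z$. We will see that $|\Omega_z|$ is the codimension of $Hz$.
For a closed $H$-stable subset $Y\subset\B$ and $z\in Y^T$, put
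\[\E_Y(z)=\{\alpha\in\Omega_z:s_\alpha z\in Y\}.\]
The cardinality of this set does not depend on the choices made in the pairs.

\subsection{Rational smoothness and invariant curves}
Our first result describes the rationally smooth locus.

\begin{thm}\label{first}
Let $Y$ be an $H$-orbit closure. For every $z\in Y^T$ we have
\begin{equation}\label{deodhar}
|\E_Y(z)|\geq\dim Y-\dim Hz.
\end{equation}
The variety $Y$ is rationally smooth at $x\in Y^T$ if and only if equality holds for all
$z\in Y^T$ with $x\preceq z$.
\end{thm}

\subsection{Rational smoothness and Betti numbers}
\label{betti}
Let $d_0$ be the dimension of the flag variety of $K$. For an orbit closure $Y$, set
\[\mathcal{P}_Y(q)=\sum_m\dim H^{2m}(Y,\Q)\,q^m,\qquad
R_Y(q)=\sum_{\Or\subset Y}q^{\dim\Or-d_0},\]
where $\Or$ runs over the $H$-orbits of $Y$. We will see that $Y$ has no odd cohomology.

\begin{thm}\label{second}
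For an $H$-orbit closure $Y$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $Y$ is rationally smooth.
\item[\rm(ii)] The polynomial $\mathcal{P}_Y$ is palindromic.
\item[\rm(iii)] The polynomial $R_Y$ is palindromic.
\item[\rm(iv)] The average dimension of the $H$-orbits of $Y$ is $\frac12(d_0+\dim Y)$.
\end{itemize}
\end{thm}

\subsection{Criteria of smoothness}
\label{smoothness}
Peterson's theorem does not hold for all subgroups of minimal rank.

\medskip\noindent
{\em Example.} Let $u\in\gl_4$ have rank two and square zero. The $u$-stable planes of $\C^4$
form a cone over a smooth conic. Hence the flags $(F_1\subset F_2\subset F_3)$ with
$uF_2\subset F_2$ form a variety which is rationally smooth and singular. It is an orbit closure
of the centralizer of $u$.

\medskip
We show that, in the simply laced case, this subgroup of $GL_4$ accounts for all exceptions.
A {\em square} of $Y$ at $z\in Y^T$ consists of two roots $\beta,\gamma\in\E_Y(z)\cap\Phi^-$
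such that
\[\gamma-\beta=\alpha+\alpha'\quad\mbox{for some pair }\{\alpha,\alpha'\}.\]
Thus $z$, $s_\beta z$, $s_\gamma z$ belong to $Y$. The square is {\em closed} if
$s_\beta s_\gamma z$ also belongs to $Y$.

\begin{thm}\label{third}
Suppose that $G$ is simply laced. An $H$-orbit closure $Y$ is smooth at $x\in Y^T$ if and only
if, for all $z\in Y^T$ with $x\preceq z$, equality holds in \eqref{deodhar} and every square of
$Y$ at $z$ is closed.
\end{thm}

There are no squares when $H$ is parabolic, and we recover Peterson's theorem. There are none
either when $H$ is reductive. In particular, smooth and rationally smooth points coincide for
$F_4\subset E_6$.

For $G$ of arbitrary type we have an analogue of Kumar's criterion. Let $\bar\alpha$ be the
restriction of a root $\alpha$ to $S$, and let $m_z(Y)$ be the $S$-equivariant multiplicity of
$Y$ at $z$. This rational function is computed by the explicit recursion \eqref{recursion}.

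\begin{thm}\label{fourth}
An $H$-orbit closure $Y$ is smooth at $z\in Y^T$ if and only if
\[m_z(Y)\prod_{\alpha\in\Phi_z\setminus\Omega_z}\bar\alpha\ \prod_{\alpha\in\E_Y(z)}\bar\alpha=1.\]
\end{thm}

\subsection{Borel orbits of square-zero matrices}
\label{patterns}
Let $B\subset GL_n$ be the group of upper triangular matrices, acting on $\gl_n$ by conjugation.
An {\em oriented link pattern} $\sigma$ is a set of arrows $a\to b$ on $\{1,\ldots,n\}$ whose
end points are all distinct. We call $a$ a {\em source} and $b$ a {\em target}; the remaining
points are {\em free}. Let $x_\sigma$ be the sum of the elementary matrices $E_{ba}$ over the
arrows $a\to b$, and let $\Or_\sigma$ be its $B$-orbit.

Boos and Reineke \cite[\S3.3, \S4.1]{BR} proved that $\sigma\mapsto\Or_\sigma$ is a bijection
onto the set of $B$-orbits of square-zero matrices, and that
$\Or_\sigma\subset\ov{\Or_\omega}$ if and only if $\sigma\preceq\omega$. Here
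$\sigma\preceq\omega$ means that, for all $i,j$, the pattern $\sigma$ has at most as many arrows
$a\to b$ with $a\leq j$ and $b\geq i$ as $\omega$.

Give level $0$ to targets, level $1$ to free points and level $2$ to sources. The {\em moves} of
a pattern $\tau$ are the following operations.
\begin{itemize}
\item[(M1)] Apply a transposition $(i\,j)$, where $i<j$ and $i$ has smaller level than $j$.
\item[(M2)] Apply a transposition $(i\,j)$, where $a\to i$ and $a'\to j$ are arrows with $i<j$
and $a<a'$.
\item[(M3)] Add an arrow from a free point to another free point.
\end{itemize}
If $\tau$ has $k$ arrows, then $\dim\Or_\tau$ is $2k(n-k)$ minus the number of moves of types
(M1) and (M2) (see \ref{matrix-slice}). Let $d_\omega(\tau)$ be the number of moves of $\tau$
whose result is $\preceq\omega$.

\begin{thm}\label{fifth}
Let $\sigma\preceq\omega$, and let $\ov{\Or_\omega}$ be the closure of $\Or_\omega$ in $\gl_n$.
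\\
{\rm(a)} $\ov{\Or_\omega}$ is rationally smooth at $x_\sigma$ if and only if
$d_\omega(\tau)=\dim\Or_\omega-\dim\Or_\tau$ for all $\tau$ with
$\sigma\preceq\tau\preceq\omega$.
\\
{\rm(b)} It is smooth at $x_\sigma$ if and only if, in addition, every such $\tau$ satisfies:
\begin{itemize}
\item[\rm(i)] no pattern obtained from $\tau$ by adding an arrow $i\to j$ with $i<j$ is
$\preceq\omega$;
\item[\rm(ii)] if $a\to b$ and $a'\to b'$ are distinct arrows of $\tau$ with $b<a'$ and $b'<a$,
and if $(b\,a')\tau\preceq\omega$ and $(b'\,a)\tau\preceq\omega$, then
$(b\,a')(b'\,a)\tau\preceq\omega$.
\end{itemize}
\end{thm}

\begin{cor}\label{orbital}
If $x_\omega$ is upper triangular, then the smooth and rationally smooth loci of
$\ov{\Or_\omega}$ coincide. This applies in particular to the closures of the orbital varieties
of nilpotent order two.
\end{cor}

\subsection{Outline of the proofs}
In Section \ref{section-cones} we study a class of cones with a torus action. Using a theorem
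of Brion \cite{Br2}, we read their rational smoothness from the coordinate axes which they
contain, and we give a sufficient condition for their smoothness. In Section
\ref{section-orbits} we construct slices to the $H$-orbits, analogous to those of Mars and
Springer \cite{MS} for symmetric subgroups, and we show that they are cones of this class.

The main difference with Schubert varieties is that only the torus $S$ acts, and it may have
infinitely many invariant curves. We get around this by observing that the fixed locus of a
subtorus is stable under a standard subgroup of a Levi subgroup, whose maximal torus can be
larger than $S$.

Theorems \ref{first} and \ref{second} are proved in Section \ref{section-rational}. Theorems
\ref{third} and \ref{fourth} are proved in Section \ref{section-smooth}. Section
\ref{section-matrices} is devoted to square-zero matrices.

\subsection{Notation}
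Varieties are complex and reduced, but they may be reducible. A variety $X$ is
{\em rationally smooth} at $x$ if, for all $y$ near $x$, the space
$H^m(X,X\setminus\{y\};\Q)$ is $\Q$ for $m=2\dim_xX$ and zero otherwise. Then only one
irreducible component of $X$ passes through $x$. Smoothness and rational smoothness are preserved
and reflected by smooth morphisms (see the appendix of \cite{Br2}). We write $X^S$ for the fixed
locus of a torus $S$; it is smooth at the points where $X$ is smooth. For a group, $G^S$ is thus
the centralizer of $S$. The root subgroup of a root $\alpha$ is denoted by $U_\alpha$, and
$G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. An index of notation follows the last section.

\section{Cones with a torus action}
\label{section-cones}

In this section $S$ is an arbitrary torus. We establish two lemmas which will be applied both to
flag varieties and to matrices.

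\subsection{Admissible cones}
\label{admissible}
Let $S$ act diagonally on $N=\C^I$, with weights $\chi_i$ $(i\in I)$ contained in an open
half-space. Thus some one-parameter subgroup $\lambda$ of $S$ contracts $N$ to $0$.
By a {\em cone} we mean a nonempty closed $S$-stable subset $\Z\subset N$. Every irreducible
component of $\Z$ contains $0$, and $\Z$ is smooth, or rationally smooth, as soon as it is so
at $0$. We recall the following from \cite[\S1.1 and \S1.4]{Br2}.

\begin{thm}[Brion]\label{brion}
{\rm(a)} The fixed locus of a torus acting on a rationally smooth variety is rationally smooth.
\\
{\rm(b)} Let $S'$ run over the subtori of codimension one of $S$. A cone $\Z$ is rationally
smooth if and only if $\Z\setminus\{0\}$ and all the $\Z^{S'}$ are rationally smooth and
$\dim\Z=\sum_{S'}\dim\Z^{S'}$.
\end{thm}

We call $\Z$ {\em admissible} if, for every subtorus $S'\subset S$ of codimension one,
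$\Z^{S'}$ is also a cone for some torus $T'$ acting diagonally on $N^{S'}$ with pairwise
non-proportional weights. The fixed locus of any subtorus in an admissible cone is again
admissible.

Let $\E\subset I$ index the coordinate axes contained in $\Z$. Let $V=\C^\E$ be their span, and
let $\pi:\Z\to V$ be the coordinate projection.

\begin{lem}\label{axes}
Let $\Z$ be an admissible cone.
\\
{\rm(a)} The map $\pi$ is finite. In particular $\dim\Z\leq|\E|$.
\\
{\rm(b)} $\Z$ is rationally smooth if and only if $\Z\setminus\{0\}$ is rationally smooth and
$\dim\Z=|\E|$.
\\
{\rm(c)} $\Z$ is smooth if and only if $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
(a) Any cone $\Z_1\neq\{0\}$ contains a nonzero point fixed by a subtorus of codimension one,
because $S$ has a fixed point in the projective variety $(\Z_1\setminus\{0\})/\lambda(\C^*)$.
Suppose that $\pi^{-1}(0)\neq\{0\}$. Then $\pi^{-1}(0)\cap\Z^{S'}\neq\{0\}$ for some $S'$.
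This set is a cone for $T'$. By the same remark applied to $T'$, it contains a coordinate axis,
which contradicts the definition of $\E$. Hence $\pi^{-1}(0)=\{0\}$, and $\pi$ is finite by the
graded Nakayama lemma. Note that, as a consequence, $\pi^{-1}(V^{S_1})=\Z^{S_1}$ for every
subtorus $S_1$.

(b) The fixed loci in $\Z^{S'}$ of the subtori of codimension one of $T'$ are $\{0\}$ or axes of
$V^{S'}$, and each of these axes occurs once. If $\Z$ is rationally smooth, Theorem \ref{brion}
applied to $S$ and to the tori $T'$ gives $\dim\Z=\sum\dim V^{S'}=|\E|$.

Conversely, assume the two conditions. Then $\pi$ is surjective, so
$\dim\Z^{S'}=\dim V^{S'}$ for all $S'$. By Theorem \ref{brion}(a), $\Z^{S'}\setminus\{0\}$ is
rationally smooth. Theorem \ref{brion}(b) for $T'$ shows that $\Z^{S'}$ is rationally smooth.
The same theorem for $S$ now shows that $\Z$ is rationally smooth.

(c) If $\Z$ is smooth, then $T_0\Z$ contains $V$, and is equal to it by (b). So $\pi$ is \'etale
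at $0$. Since $\pi^{-1}(0)=\{0\}$, the finite map $\pi$ has degree one, and it is an isomorphism
because $V$ is normal. The converse is clear.
\end{proof}

\subsection{A sufficient condition for smoothness}
The idea of detecting smoothness on the fixed loci of subtori of codimension two is due to Dyer
\cite{Dy} for Schubert varieties; see also \cite{CK}. We need the following version.

\begin{lem}\label{degree}
Let $\Z$ be a rationally smooth admissible cone such that $\Z\setminus\{0\}$ is smooth.
Let $S'\subset S$ be a subtorus of codimension one such that $\Z^{S'}$ is smooth and different
from $\{0\}$. Let $\Lambda$ be the lattice generated by the restrictions to $S'$ of all the
$\chi_i$, $i\in I$. Suppose that each nonzero weight $\mu$ of $S'$ in $V$ has one of the
following properties:
\begin{itemize}
\item[\rm(i)] $\mu$ is a primitive element of $\Lambda$;
\item[\rm(ii)] $\Z^{S''}$ is smooth, where $S''=(\ker\mu)^\circ\subset S'$.
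\end{itemize}
Then $\Z$ is smooth.
\end{lem}

\begin{proof}
The variety $\Z$ is irreducible, and $\pi$ is finite and surjective. It is enough to show that
its degree $c$ is $1$.

Choose $p\in\Z^{S'}\setminus\{0\}$ and put $v=\pi(p)$. By Lemma \ref{axes}(c), $\pi$ maps
$\Z^{S'}=\pi^{-1}(V^{S'})$ isomorphically onto $V^{S'}$. Hence $p$ is the only point over $v$,
and $c$ is the local degree of $\pi$ at $p$. Write $V=V^{S'}\oplus V'$ with $V'$ stable under
$S'$. The projection $\Z\to V^{S'}$ is a submersion at $p$. So $\Z'=\pi^{-1}(v+V')$ is smooth at
$p$, and the map $\Z'\to v+V'$ also has local degree $c$ at $p$.

Let $\mu_1,\ldots,\mu_r$ and $\nu_1,\ldots,\nu_r$ be the weights of $S'$ in $V'$ and in
$T_p\Z'$. They all lie in $\Lambda$, since $T_p\Z'$ is an $S'$-submodule of $N$. The equivariant
Thom class of $v$ in $v+V'$ pulls back to $c$ times that of $p$ in $\Z'$. Restricting these
classes to $p$, we get
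\[\mu_1\cdots\mu_r=c\,\nu_1\cdots\nu_r\]
in the symmetric algebra of $\Lambda\otimes\Q$. After reordering, $\nu_j$ is proportional to
$\mu_j$. Thus $c=\prod_\ell c_\ell$, where $\ell$ runs over the lines of $\Lambda\otimes\Q$ and
$c_\ell=\prod_{\mu_j\in\ell}\mu_j/\nu_j$.

If all the $\mu_j\in\ell$ are primitive, then $|c_\ell|\leq1$. Otherwise (ii) holds for the torus
$S''$ defined by $\ell$. By Lemma \ref{axes}(c), the differential of $\pi$ then identifies
$(T_p\Z)^{S''}=T_p(\Z^{S''})$ with $V^{S''}$ as $S'$-modules, so $c_\ell=1$. Therefore $c\leq1$.
\end{proof}

\section{Decomposition of the flag variety into $H$-orbits}
\label{section-orbits}

Here we describe the position of the $T$-stable curves with respect to the orbits. We then attach
an admissible cone to each $T$-fixed point of a closed $H$-stable subset. Only the definition of
a standard subgroup is used.

\subsection{Invariant curves}
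\label{ascending}
The singletons and the pairs are the fibers of the restriction map from $\Phi_L$ onto the root
system $\Phi_K$ of $K$. Hence the opposite of a pair is a pair. Since $0$ and $2\bar\alpha$ are
not in $\Phi_K$, neither $\alpha-\alpha'$ nor $\alpha+\alpha'$ is a root. So $\alpha,\alpha'$ are
orthogonal and $G_\alpha,G_{\alpha'}$ commute. The roots outside $\Phi_L$ are nontrivial on
$Z(L)^\circ$. Thus no root is trivial on $S$, and $G^S=T$.

Let $z\in\B^T$ and $\alpha\in\Phi_z$. The curve $C_\alpha=G_\alpha z\cong\mathbb{P}^1$ joins $z$
and $s_\alpha z$. We call $\alpha$ {\em ascending} at $z$ if $\alpha\in\Phi^-$, or if $\alpha$
lies in a pair and $\alpha'\in\Phi_z$. We call it {\em descending} at $z$ if $\alpha\in\Phi^+$,
or if $\alpha$ lies in a pair and $\alpha'\notin\Phi_z$. As
$\Phi_{s_\alpha z}=s_\alpha\Phi_z$, the root $\alpha$ is ascending at $z$ if and only if
$-\alpha$ is descending at $s_\alpha z$.

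\begin{lem}\label{curves}
{\rm(a)} If $\alpha$ is ascending at $z$, then $C_\alpha\setminus\{z\}\subset Hs_\alpha z$.
If moreover $\alpha$ lies in a pair, then $Hs_\alpha z=Hs_{\alpha'}z$.
\\
{\rm(b)} Every $H$-orbit of $\B$ contains a $T$-fixed point.
\end{lem}

\begin{proof}
(a) For $\alpha\in\Phi^-$ we have $U_{-\alpha}\subset H$ and
$C_\alpha\setminus\{z\}=U_{-\alpha}s_\alpha z$. Now let $\{\alpha,\alpha'\}\subset\Phi_z$ be a
pair. The corresponding subgroup of rank one of $K$ acts diagonally on
$G_\alpha G_{\alpha'}z\cong\mathbb{P}^1\times\mathbb{P}^1$. Its orbits are the diagonal and the
complement of the diagonal. The point $z$ is fixed by a Borel subgroup of this group, so it lies
on the diagonal. Hence $C_\alpha\setminus\{z\}$ and $C_{\alpha'}\setminus\{z\}$ lie in the open
orbit.

(b) For every $z\in\B^T$ and $\alpha\in\Phi_z$ we have $C_\alpha\subset Hz\cup Hs_\alpha z$.
This follows from (a) if $\alpha$ is ascending or descending, and from $G_\alpha\subset H$ if
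$\{\alpha\}$ is a singleton. Consider the $\mathbb{P}^1$-fibrations of $\B$ given by the minimal
parabolic subgroups. Their fibers through $z$ are among the curves $C_\alpha$. So the set
$H\cdot\B^T$ is a union of fibers of each of these fibrations. Since any two points of $\B$ are
joined by a chain of such fibers, $H\cdot\B^T=\B$.
\end{proof}

\subsection{Restriction to Levi subgroups}
\label{levi}
Let $S_1\subset S$ be a subtorus and let $M=G^{S_1}$. For $z\in\B^T$, the orbit $Mz$ is the flag
variety of $M$. The parabolic subgroup $P\cap M$ of $M$ has Levi factor $L\cap M$ and unipotent
radical $U\cap M$. Put
\[H_M=K^{S_1}\,(U\cap M)\,Z(L\cap M)^\circ.\]

\begin{lem}\label{restriction}
The subgroup $H_M\subset M$ is standard, with maximal torus $S\,Z(L\cap M)^\circ$. Its pairs are
the pairs of $H$ which are trivial on $S_1$. If $Y\subset\B$ is $H$-stable, then $Y\cap Mz$ is
$H_M$-stable.
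\end{lem}

\begin{proof}
The root spaces of the connected reductive group $K^{S_1}Z(L\cap M)^\circ$ are the root spaces
of $K$ fixed by $S_1$. This gives the first two claims. By Lemma \ref{curves}(b), an $H_M$-orbit
of $Mz$ contains a $T$-fixed point $z'$. As $Z(L\cap M)^\circ\subset T$ fixes $z'$, this orbit is
$K^{S_1}(U\cap M)z'$, which is contained in $Hz'$.
\end{proof}

\subsection{Slices to the orbits}
\label{slices}
Let $Y\subset\B$ be closed and $H$-stable, and let $z\in Y^T$. Put
\[N=\bigoplus_{\alpha\in\Omega_z}\C X_\alpha,\qquad \Z=\{v\in N:\exp(v)z\in Y\}.\]
We call $\Z$ the {\em slice} of $Y$ at $z$. In the situation of \ref{levi}, the slice of
$Y\cap Mz$ at $z$ is $\Z^{S_1}$.

\begin{prop}\label{slice}
{\rm(a)} $\Z$ is an admissible cone for $S$. The coordinate axes contained in $\Z$ are indexed by
$\E_Y(z)$.
\\
{\rm(b)} The orbit $Hz$ has codimension $|\Omega_z|$ in $\B$. The map $H\times\Z\to Y$,
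$(h,v)\mapsto h\exp(v)z$ is smooth, and $\dim\Z=\dim_zY-\dim Hz$.
\\
{\rm(c)} For $v\in\Z\setminus\{0\}$, the point $\exp(v)z$ lies in an orbit $Hz'$ with
$z\preceq z'$ and $\dim Hz'>\dim Hz$.
\end{prop}

\begin{proof}
(a) If $\{\alpha,\alpha'\}\subset\Phi_z$ is a pair, the root subgroup of $K$ attached to
$-\bar\alpha$ fixes $z$. The connected stabilizer of $z$ in $K$ is solvable and contains $S$, so
it lies in a Borel subgroup of $K$. Hence some one-parameter subgroup $\lambda_1$ of $S$ is
positive on $\Omega_z\cap\Phi_L$. Let $\lambda_2$ be a one-parameter subgroup of $Z(L)^\circ$
which is positive on $\Phi^-$. For $m$ large, $\lambda_1+m\lambda_2$ is positive on $\Omega_z$.
So $\Z$ is a cone. Its axes are given by Lemma \ref{curves}(a).

Let $S'=(\ker\bar\beta)^\circ$ with $\beta\in\Omega_z$; for the other subtori of codimension one
we have $N^{S'}=0$. If $\beta\in\Phi_L$, then $S'\supset Z(L)^\circ$, and the roots trivial on
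$S'$ are those restricting to $\pm\bar\beta$. Only one of them lies in $\Omega_z$, so $N^{S'}$ is
a line. If $\beta\notin\Phi_L$, then no root of $L$ is trivial on $S'$. Thus $L\cap M=T$ for
$M=G^{S'}$, and $Y\cap Mz$ is $T$-stable by Lemma \ref{restriction}. So $\Z^{S'}$ is a cone for
$T$, whose weights in $N^{S'}$ are distinct elements of the positive system $\Phi_z$. This proves
that $\Z$ is admissible.

(b) Identify $T_z\B$ with the span of the $X_\alpha$, $\alpha\in\Phi_z$. Then $T_z(Hz)$ is
spanned by the $X_\alpha$ with $\alpha$ not ascending, and by the $X_\alpha+X_{\alpha'}$ for the
pairs contained in $\Phi_z$. So $N$ is a complement of $T_z(Hz)$, and the map $H\times N\to\B$ is
smooth at $(1,0)$. It is equivariant under $H$ and under $S$, which contracts $N$; hence it is
smooth everywhere. The preimage of $Y$ is $H\times\Z$, and (b) follows.

(c) By contraction, $z$ lies in the closure of the orbit of $\exp(v)z$. By transversality, $0$ is
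an isolated point of the $S$-stable set $\{v\in N:\exp(v)z\in Hz\}$. So this set is $\{0\}$.
\end{proof}

\section{On rationally smooth points}
\label{section-rational}

We first derive Theorem \ref{first} from the previous sections. We then compute the Betti numbers
of an orbit closure and obtain Theorem \ref{second} by summing the inequalities \eqref{deodhar}.

\subsection{Proof of Theorem \ref{first}}
\label{proof-first}
Inequality \eqref{deodhar} follows from Proposition \ref{slice} and Lemma \ref{axes}(a). If $Y$
is rationally smooth at $x$, then it is so at every $z\in Y^T$ with $x\preceq z$, and Lemma
\ref{axes}(b) gives equality at $z$.

Conversely, suppose that equality holds at all these points $z$. We show that $Y$ is rationally
smooth at each of them, by decreasing induction on $\dim Hz$. Let $\Z$ be the slice at $z$. By
Proposition \ref{slice}(b)--(c) and the induction hypothesis, $\Z\setminus\{0\}$ is rationally
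smooth. By Lemma \ref{axes}(b), so is $\Z$. Hence $Y$ is rationally smooth at $z$. \qed

\subsection{Poincar\'e polynomial of an orbit closure}
Let $\B_K$ be the flag variety of $K$. The next formula comes from a cell decomposition which has
the same shape in all the orbits. It was obtained in this way in \cite[\S3]{FM} for the
components of two-column Springer fibers; the case $Y=\B$ is in \cite[\S2.1]{Re}.

\begin{prop}\label{poincare}
An $H$-orbit closure $Y$ has no odd cohomology, and $\mathcal{P}_Y=\mathcal{P}_{\B_K}R_Y$.
\end{prop}

\begin{proof}
Let $z\in Y^T$. The stabilizer $H_z$ lies in a Borel subgroup of $G$, and $S$ is a maximal torus
of $H_z$. By conjugacy of maximal tori, each connected component of $H_z$ meets the normalizer
of $S$. In a connected solvable group, the normalizer of a torus is its centralizer. As
$G^S\cap H=T\cap K=S$, the group $H_z$ is connected.

Thus $H_z$ lies in a Borel subgroup $B_H$ of $H$. The quotient $B_H/H_z$ is homogeneous under the
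unipotent radical of $B_H$, so it is an affine space of dimension $\dim Hz-d_0$. It is the fiber
of the map $Hz\to H/B_H=\B_K$, which is trivial over each Bruhat cell. The preimages of the
Bruhat cells in all the orbits form a paving of the projective variety $Y$ by affine spaces. We
conclude by counting the cells of each dimension.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Poincar\'e duality gives (i)$\Rightarrow$(ii). Since $\mathcal{P}_{\B_K}$ is palindromic of
degree $d_0$, Proposition \ref{poincare} gives (ii)$\Rightarrow$(iii). The implication
(iii)$\Rightarrow$(iv) is immediate. To prove (iv)$\Rightarrow$(i), we adapt the averaging
argument of Carrell and Peterson \cite{Ca}.

Give weight $1$ to the roots outside $\Phi_L$, and weight $\frac12$ to the roots lying in pairs.
By Lemma \ref{curves}(a), $|\E_Y(z)|$ is the total weight of the ascending roots $\alpha$ at $z$
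such that $s_\alpha z\in Y$.

Let $p$ be the number of pairs, and let $p_z$ be the number of those contained in $\Phi_z$.
Exactly $p-2p_z$ pairs meet $\Phi_z$ in one root. By Proposition \ref{slice}(b), we have
$\dim Hz=|\Phi_z\cap\Phi^+|+\frac12|\Phi_L|-p_z$, while $d_0=\frac12(|\Phi_L|-p)$. Therefore
\[\dim Hz-d_0=|\Phi_z\cap\Phi^+|+\tfrac12(p-2p_z),\]
which is the total weight of the descending roots at $z$.

If $z\in Y^T$ and $\alpha$ is descending at $z$, then $s_\alpha z\in Y$ by Lemma
\ref{curves}(a). So the map $(z,\alpha)\mapsto(s_\alpha z,-\alpha)$ matches the roots counted in
the two previous paragraphs, and
\[\sum_{z\in Y^T}|\E_Y(z)|=\sum_{z\in Y^T}(\dim Hz-d_0).\]
It follows that
\[\sum_{z\in Y^T}\bigl(|\E_Y(z)|-\dim Y+\dim Hz\bigr)=\sum_{z\in Y^T}\bigl(2\dim Hz-d_0-\dim Y\bigr).\]
Since $\B^T=\B^S$, the number of $T$-fixed points in an orbit is its Euler characteristic. By the
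proof of Proposition \ref{poincare}, this number is the same for all the orbits. Thus (iv) says
that the right-hand side vanishes. By \eqref{deodhar}, every term on the left-hand side then
vanishes, and $Y$ is rationally smooth by Theorem \ref{first}. \qed

\section{On smooth points}
\label{section-smooth}

We prove the two implications of Theorem \ref{third} separately, assuming that $G$ is simply
laced. This assumption is dropped in \ref{proof-fourth}, where we prove Theorem \ref{fourth}.

Normalize the roots to have square length $2$. If $\beta,\gamma=\beta+\alpha+\alpha'$ form a
square, then $\gamma-\beta$ has square length $4$. Hence $(\beta,\gamma)=0$ and
$(\beta,\alpha)=(\beta,\alpha')=-1$. So $G_\beta$ and $G_\gamma$ commute, and
$\alpha,\beta,\alpha'$ is a base of a root system of type $A_3$.

\subsection{Sufficiency of the conditions}

\begin{prop}\label{sufficient}
Let $Y\subset\B$ be closed and $H$-stable, and let $\Z$ be its slice at $z\in Y^T$. Suppose that
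$\Z$ is rationally smooth, that $\Z\setminus\{0\}$ is smooth, and that every square of $Y$ at $z$
is closed. Then $\Z$ is smooth.
\end{prop}

\begin{proof}
Write $\E=\E_Y(z)$. The cone $\Z$ is irreducible of dimension $|\E|$. If $|\E|\leq1$, it is a
point or an axis. So we suppose that $|\E|\geq2$, and we use induction on $\dim G$.

Let $S_1\subset S$ be a subtorus and let $M=G^{S_1}$. By Lemma \ref{restriction} and Theorem
\ref{brion}(a), the set $Y\cap Mz$ and its slice $\Z^{S_1}$ satisfy the hypotheses for $H_M$.
Therefore
\begin{equation}\label{induction}
\Z^{S_1}\mbox{ is smooth whenever $S_1$ is not central in $G$.}
\end{equation}
Since $Z(K)^\circ=Z(L)^\circ$, the dimension of $S/Z(G)^\circ$ is
\[d=\mathrm{rank}\,\Phi_K+\dim Z(L)^\circ/Z(G)^\circ.\]
We distinguish three cases.

\smallskip
(1) Suppose that $d\geq3$. Take $S'=(\ker\bar\beta)^\circ$ for any $\beta\in\E$. No subtorus of
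codimension at most two is central. By \eqref{induction}, Lemma \ref{degree} applies, with
property (ii) for all the weights.

\smallskip
(2) Suppose that $d\leq2$, and that either there are no pairs or $L=G$. In the first situation
$S=T$, and the weights of $N$ lie in $\Phi$. In the second one, they lie in the set
$\Psi\subset\Phi_K$ of restrictions of pairs. The coroot of $K$ attached to a pair is
$\alpha^\vee+\alpha'^\vee$, of square length $4$, whereas the coroot attached to a singleton has
square length $2$. So $\Psi$ is stable under the Weyl group of $K$, and it is a root system whose
roots have equal length.

In both situations the weights of $N$ are pairwise non-proportional roots of a system of type
$A_1\times A_1$ or $A_2$. Take $S'=(\ker\bar\beta)^\circ$ with $\beta\in\E$. Then $\Z^{S'}$ is an
axis, and all the other weights of $N$ have the same restriction to $S'$ up to sign. Lemma
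\ref{degree} applies, with property (i).

\smallskip
(3) Suppose that $d\leq2$, that there is a pair $\{\alpha,\alpha'\}$, and that $L\neq G$. Then
both terms of $d$ are equal to $1$. So $\Phi_L=\{\pm\alpha,\pm\alpha'\}$, and the positive system
$\Phi^-\cup\{\alpha,\alpha'\}$ has three simple roots $\alpha,\alpha',\beta$. Thus
\[\Phi^-\subset\{\beta,\ \beta+\alpha,\ \beta+\alpha',\ \gamma\},
\qquad\mbox{where }\gamma=\beta+\alpha+\alpha',\]
and the weights of $N$ are among $\pm\bar\alpha$, $\bar\beta$, $\bar\beta+\bar\alpha$,
$\bar\beta+2\bar\alpha$.

Assume first that some root of $\E$ restricts to $\pm\bar\alpha$ or to $\bar\beta+\bar\alpha$.
Let $S'$ be the connected kernel of this character. Then $\Z^{S'}$ is smooth by
\eqref{induction}, and every weight of $N$ agrees on $S'$ with $0$ or $\pm\bar\beta$. Lemma
\ref{degree} applies, with property (i).

Otherwise $\E=\{\beta,\gamma\}$. This is a square, so $s_\beta s_\gamma z\in Y$. For nonzero
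scalars $a,b$ we have
\[\exp(aX_\beta+bX_\gamma)z\in U_{-\beta}U_{-\gamma}\,s_\beta s_\gamma z\subset Y.\]
So the irreducible surface $\Z$ contains the plane $\C X_\beta\oplus\C X_\gamma$, and it is equal
to this plane.
\end{proof}

\subsection{The case of $GL_4$}
Let $e_1,e_2,f_1,f_2$ be a basis of $\C^4$ and let $T$ be the diagonal torus. Define $u$ by
$uf_i=e_i$ and $ue_i=0$, and put $\Pi=\ker u=\mathrm{Im}\,u$. The stabilizer $H\subset GL_4$ of
the line $\C u$ is standard, $P$ being the stabilizer of $\Pi$. It has the same orbits as the
centralizer of $u$. The only two roots which can form a square are the roots $\beta,\gamma$ whose
root vectors send $e_1$ to $f_2$ and $e_2$ to $f_1$.

\begin{lem}\label{four}
In this situation, if a closed $H$-stable subset $Y$ is smooth at $z\in Y^T$, then any square of
$Y$ at $z$ is closed.
\end{lem}

\begin{proof}
The flag $z$ is given by an ordering of the basis. Since $\beta,\gamma\in\Phi_z$, the vector
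$e_1$ precedes $f_2$, and $e_2$ precedes $f_1$. Up to exchanging the indices $1$ and $2$, the
ordering is one of
\[\mbox{(A)}\ \ e_1,e_2,f_1,f_2;\qquad\mbox{(B)}\ \ e_1,e_2,f_2,f_1;\qquad
\mbox{(C)}\ \ e_1,f_2,e_2,f_1.\]
Let $Y'$ be the irreducible component of $Y$ through $z$. It is an orbit closure containing
$C_\beta$ and $C_\gamma$. One of the flags $s_\beta z,s_\gamma z$ satisfies $F_1\not\subset\Pi$,
and one of them satisfies $\Pi\not\subset F_3$. So a general flag of $Y'$ satisfies both
conditions.

The $U$-orbit of a flag satisfying both conditions is determined by
$\dim F_2\cap\Pi\in\{0,1\}$ and by the lines $uF_1$ and $F_3\cap\Pi$ of $\Pi$. Its $H$-orbit is
determined by this dimension and by whether the two lines are equal. Hence $Y'$ is one of
\[\B,\qquad Y_1=\{uF_1\subset F_3\},\qquad Y_2=\{F_2\cap\Pi\neq0\},\qquad
Y_3=\{uF_2\subset F_2\}.\]
For $Y'=\B$ there is nothing to prove.

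Write $F_1=\C v$ and $F_3=\ker\phi$. The irreducible divisor $Y_1$ has the reduced equation
$\phi(uv)=0$. At $z$ we have $uv=0$ and $\phi\circ u=0$, so the differential of this equation
vanishes. Hence $Y'\neq Y_1$.

The planes near $\Pi$ are the graphs of the linear maps $m:\Pi\to\langle f_1,f_2\rangle$. In this
chart, $Y_2$ is given by $\det(um)=0$, and $Y_3$ by $(um)^2=0$. These are the cones of singular
and of nilpotent $2\times2$ matrices, both singular at $m=0$. So $Y_2$ and $Y_3$ are excluded in
cases (A) and (B), where $F_2=\Pi$.

In case (C), the plane $\langle e_1,f_2\rangle$ of $z$ is not $u$-stable, so $Y'\neq Y_3$. The
flag $s_\beta s_\gamma z$ has the same plane as $z$, so it belongs to $Y_2$.
\end{proof}

\subsection{Proof of Theorem \ref{third}}
Assume the conditions of the theorem. By Theorem \ref{first}, $Y$ is rationally smooth at all
$z\in Y^T$ with $x\preceq z$. It is smooth at these points by decreasing induction on $\dim Hz$,
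using Propositions \ref{slice} and \ref{sufficient}.

Conversely, let $Y$ be smooth at $x$, and let $z\in Y^T$ with $x\preceq z$. Then $Y$ is smooth at
$z$, and equality holds in \eqref{deodhar}. Let $\beta,\gamma=\beta+\alpha+\alpha'$ be a square
at $z$. We apply Lemma \ref{restriction} twice. Each time the new set $Y\cap Mz$ is smooth at
$z$, because it coincides near $z$ with the fixed locus of a torus.

First take $S_1=(\ker\bar\alpha\cap\ker\bar\beta)^\circ$. As $\bar\beta$ is nontrivial on
$Z(L)^\circ$, the only roots of $L$ trivial on $S_1$ are $\pm\alpha,\pm\alpha'$. So we may
suppose that $\Phi_L=\{\pm\alpha,\pm\alpha'\}$. The torus $S$ then contains $Z(L)^\circ$, hence
the subtorus $(\ker\alpha\cap\ker\alpha'\cap\ker\beta)^\circ$ of $T$. Passing to the centralizer
of this subtorus, we may suppose that $\Phi$ has rank three, hence type $A_3$.

Now $\B$ is the flag variety of $\C^4$, the group $P$ is the stabilizer of a plane $\Pi$, and the
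derived group of $K$ acts on $\Pi$ and $\C^4/\Pi$ by isomorphic irreducible representations.
This is the situation of Lemma \ref{four}, so the square is closed. \qed

\subsection{Proof of Theorem \ref{fourth}}
\label{proof-fourth}
Let $G$ be arbitrary. We recall from \cite[\S4]{Br1} the properties of the equivariant
multiplicity $m_z(X)$ of an equidimensional $S$-variety $X$ at a fixed point $z$ where no tangent
weight is zero. It is a homogeneous rational function of degree $-\dim X$, which is additive over
irreducible components and depends only on the tangent cone. At a smooth point it is the inverse
of the product of the tangent weights. For a proper surjective equivariant map of finite degree
$c$, the sum of the multiplicities at the fixed points of a fiber is $c$ times the multiplicity
at their image. We put $m_z(X)=0$ if $z\notin X$.

By \cite[Propositions 2.1 and 2.2]{Re}, there is a sequence of orbit closures
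$Y_0\subset\cdots\subset Y_r=Y$, where $Y_0$ is the closed orbit and $Y_j=p_j^{-1}(p_j(Y_{j-1}))$
for one of the $\mathbb{P}^1$-fibrations $p_j$ of $\B$, which is birational on $Y_{j-1}$. Let
$\alpha\in\Phi_z$ be the weight of the fiber of $p_j$ through $z$. Then
\begin{equation}\label{recursion}
m_z(Y_j)=\frac{m_z(Y_{j-1})+m_{s_\alpha z}(Y_{j-1})}{\bar\alpha}.
\end{equation}
Since $Y_0$ is smooth, this determines $m_z(Y)$.

Let $\Z$ be the slice of $Y$ at $z$; it is equidimensional by Proposition \ref{slice}(b). Choose
$S$-stable one-dimensional unipotent subgroups $U_1,\ldots,U_k$ of $H$ whose Lie algebras give a
basis of $T_z(Hz)$. The $S$-equivariant map $U_1\times\cdots\times U_k\times\Z\to Y$ is \'etale at
the origin. Hence
\[m_0(\Z)=m_z(Y)\prod_{\alpha\in\Phi_z\setminus\Omega_z}\bar\alpha,\]
and the condition of the theorem reads $m_0(\Z)=m_0(V)$, in the notation of \ref{admissible}.
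If $\Z$ is smooth, this holds by Lemma \ref{axes}(c). Conversely, if it holds, then
$\dim\Z=\dim V$ by homogeneity, and the finite map $\pi:\Z\to V$ has degree one. So $\pi$ is an
isomorphism. \qed

\section{On Borel orbit closures of square-zero matrices}
\label{section-matrices}

The previous results apply to the closure of $\Or_\omega$ among the matrices of the same rank.
To reach the points of smaller rank, we construct slices directly in $\gl_n$, using the fact that
the orbits are stable under scaling. We fix $\tau\preceq\omega$ and put $x=x_\tau$ and
$Y=\ov{\Or_\omega}$.

\subsection{The slice at a link pattern}
\label{matrix-slice}
Let $N_1$ be the span of the matrices $E_{ji}$, for the moves $(i\,j)$, $i<j$, of types (M1) and
(M2). Let $N_2$ be the span of the $E_{ji}$ with $i,j$ free. The centralizer of $x$ in $\gl_n$ is
spanned by $N_2$, by the $E_{ij}$ where $i$ has smaller level than $j$, and by the
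$E_{ij}+E_{aa'}$ for arrows $a\to i$, $a'\to j$. So $N_1$ is a complement of the sum of this
centralizer and $\mathfrak{b}=\mathrm{Lie}\,B$. Hence
$[\gl_n,x]=[\mathfrak{b},x]\oplus[N_1,x]$, and the dimension formula of \ref{patterns} follows.

Group the basis vectors into targets, free points and sources, identifying sources with targets
by means of $x$. The centralizer $\mathfrak{c}$ of the transpose of $x$ is a complement of
$[\gl_n,x]$, and the elements of $x+\mathfrak{c}$ are the block matrices
\[\begin{pmatrix}A&0&1\\ R&D&0\\ C&Q&A\end{pmatrix}.\]
The square of this matrix has blocks $A^2+C$, $Q$, $2A$, $R$ in positions $(1,1)$, $(1,2)$,
$(1,3)$, $(2,3)$. So the square-zero elements of $x+\mathfrak{c}$ are the $x+y$ with $y\in N_2$
and $y^2=0$.

The map $\psi:N_1\times\mathfrak{c}\to\gl_n$, $(v,y)\mapsto\exp(v)(x+y)\exp(-v)$ is transversal to
$\Or_\tau$ at the origin, and its source has complementary dimension. By the above,
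\[\Z:=\psi^{-1}(Y)\subset N:=N_1\times N_2.\]

Let $S$ be the torus of the elements $(t,c)$, where $t=\mathrm{diag}(t_1,\ldots,t_n)$,
$c\in\C^*$, and $t_a=ct_b$ for every arrow $a\to b$. It acts on $\gl_n$ and $\mathfrak{c}$ by
$y\mapsto c\,tyt^{-1}$, and on $N_1$ by $v\mapsto tvt^{-1}$. It fixes $x$ and preserves each
$B$-orbit of square-zero matrices, and $\psi$ is equivariant.

Call {\em blocks} the arrows and the free points of $\tau$. The character lattice of $S$ has a
basis consisting of $\delta:(t,c)\mapsto c$ and of one character $\eta_I:(t,c)\mapsto t_i$ for
each block $I$, where $i$ is the target or the free point of $I$. If $i$ and $j$ lie in the blocks
$I$ and $J$, the weight of the axis $\C E_{ji}$ of $N$ is the following.
\begin{equation}\label{weights}
\begin{array}{ll}
\eta_J-\eta_I+\delta\quad&\mbox{for (M1) with $j$ a source, and for $N_2$;}\\[2pt]
\eta_J-\eta_I&\mbox{for (M1) with $j$ free, and for (M2).}
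\end{array}
\end{equation}

\begin{lem}\label{matrix-cone}
The set $\Z$ is an admissible cone. It contains exactly $d_\omega(\tau)$ coordinate axes.
\end{lem}

\begin{proof}
Let $m>n$. Give the value $2m$ to $\delta$, the value $m$ to $\eta_I$ for a free point $I$, and
the value $b$ to $\eta_I$ for an arrow $I=(a\to b)$. Then all the weights \eqref{weights} are
positive, so $\Z$ is a cone.

For $i<j$ and $c\neq0$, we have $\exp(cE_{ji})=g\cdot(i\,j)\cdot\exp(c^{-1}E_{ij})$, where $g$ is
an upper triangular element of the subgroup $GL_2$ with indices $i,j$. For a move (M1), the
matrix $E_{ij}$ commutes with $x$. This gives the following fact.
\begin{itemize}
\item[$(*)$] Take moves of type (M1) whose transpositions are disjoint, and let $v$ be a linear
combination of the corresponding $E_{ji}$ with nonzero coefficients. Then $\psi(v,0)$ lies in the
orbit of the pattern obtained from $\tau$ by applying all these transpositions.
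\end{itemize}
For a move (M2), the element $\exp(c^{-1}E_{ij})$ acts on $x$ like $\exp(-c^{-1}E_{aa'})$, which
lies in $B$ and commutes with $(i\,j)$. So again $\psi(cE_{ji},0)\in\Or_{(i\,j)\tau}$. The
off-diagonal axes of $N_2$ correspond in the same way to the moves (M3), and the diagonal axes are
not in $\Z$. This gives the number of axes.

The weights different from $\delta$ have multiplicity one, and distinct weights are not
proportional. So admissibility has to be checked only for $S'=\ker\delta$. The space $N^{S'}$ is
spanned by the diagonal part of $N_2$ and by the axes of the moves (M1) which reverse an arrow.
A diagonal matrix of square zero vanishes. By $(*)$, the set $\Z^{S'}$ is thus a union of
coordinate subspaces, and we may take for $T'$ the full diagonal torus of $N^{S'}$.
\end{proof}

By transversality and contraction, as in Proposition \ref{slice}, the map $B\times\Z\to Y$ is
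smooth, $\dim\Z=\dim\Or_\omega-\dim\Or_\tau$, and $\psi$ sends $\Z\setminus\{0\}$ into orbits
$\Or_{\tau'}$ with $\tau\prec\tau'\preceq\omega$.

\subsection{Proof of Theorem \ref{fifth}}
Part (a) follows from Lemmas \ref{axes} and \ref{matrix-cone}, by the induction of
\ref{proof-first}. Let us prove (b).

\smallskip
(1) We show that the conditions are sufficient. By (a) and decreasing induction on
$\dim\Or_\tau$, we may suppose that $\Z$ is rationally smooth, that $\Z\setminus\{0\}$ is smooth
and nonempty, and that $\tau$ satisfies (i) and (ii). We check the hypotheses of Lemma
\ref{degree}.

Suppose that $\delta$ is a weight of $V$, and take $S'=\ker\delta$. The set $\Z^{S'}$ is a
rationally smooth union of coordinate subspaces, so it is a subspace. The nonzero weights of $S'$
have the form $\eta_J-\eta_I$, and they are primitive. So $\Z$ is smooth.

Suppose now that $\delta$ is not a weight of $V$. Choose a weight $\chi=\eta_J-\eta_I+k\delta$ of
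$V$, with $k=0$ if possible, and take $S'=\ker\chi$. Then $\Z^{S'}$ is an axis. The character
lattice of $S'$ is obtained by eliminating $\eta_J$. The restriction of a weight involving a
block other than $I,J$ has a coefficient $\pm1$, so it is primitive. The weights
$\pm(\eta_J-\eta_I)+k'\delta$ restrict to $(k'\mp k)\delta$, where $k,k'\in\{0,1\}$. So all the
nonzero restrictions are primitive, unless $k=1$ and $V$ has the two weights
\[\eta_J-\eta_I+\delta,\qquad \eta_I-\eta_J+\delta.\]
In this last case it remains to show that $\Z^{S''}$ is smooth, for $S''=\ker\chi\cap\ker\delta$.

By \eqref{weights}, $I$ and $J$ are then two free points or two arrows. Condition (i) excludes
the first possibility. So the two weights correspond to two moves as in (ii). By (ii) and $(*)$,
the cone $\Z$ contains the plane spanned by the two axes. Neither $\delta$ nor
$\pm(\eta_J-\eta_I)$ is a weight of $V$, the latter by the choice of $k$. So $V^{S''}$ is this
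plane. The cone $\Z^{S''}$ is rationally smooth, hence irreducible of dimension two, and it is
equal to the plane. Thus $\Z$ is smooth.

\smallskip
(2) We show that the conditions are necessary. If $Y$ is smooth at $x_\sigma$ and
$\sigma\preceq\tau\preceq\omega$, then $Y$ is smooth at $x=x_\tau$. Take two free points or two
arrows of $\tau$, involving $r=2$ or $r=4$ indices. Let $Y^\flat$ be the intersection of $Y$ with
the corresponding block diagonal subalgebra $\gl_r\times\gl_{n-r}$. It is the fixed locus in $Y$
of a torus, so it is smooth at $x=(x_1,x_2)$. It is a finite union of products of Borel orbits.
So its unique irreducible component through $x$ is a product $Y_1\times Y_2$ of Borel orbit
closures, and $Y_1$ is smooth at $x_1$.

Let $r=2$, so that $x_1=0$. If (i) fails for these two points, then $Y^\flat$ contains the
product of the nilpotent cone of $\gl_2$ with $\{x_2\}$. Thus $Y_1$ is the nilpotent cone, which
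is singular at $0$. This is a contradiction.

Let $r=4$, and suppose that the results of the two moves of (ii) are $\preceq\omega$. The images
under $\psi$ of the two axes are irreducible curves of $Y^\flat$ through $x$. By $(*)$ for
$\gl_4$, the set $Y_1$ contains the conjugates of $x_1$ by $(b\,a')$ and by $(b'\,a)$. Let $z$ be
the standard flag of $\C^4$. The set
\[\{gz:g\in GL_4,\ g^{-1}x_1g\in Y_1\}\]
is closed, stable under the centralizer of $x_1$, and smooth at $z$. The two transpositions are
the reflections of a square at $z$. By Lemma \ref{four}, $Y_1$ contains the conjugate of $x_1$ by
their product. Since $Y_1\times\{x_2\}\subset Y$, we get $(b\,a')(b'\,a)\tau\preceq\omega$. \qed

\subsection{Proof of Corollary \ref{orbital}}
If $x_\omega$ is upper triangular, then every arrow $a\to b$ of a pattern $\preceq\omega$
satisfies $b<a$. So condition (i) of Theorem \ref{fifth} holds. In condition (ii), the pattern
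$(b\,a')\tau$ contains the arrow $a\to a'$, and $(b'\,a)\tau$ contains the arrow $a'\to a$. These
two patterns cannot both be $\preceq\omega$, so (ii) holds as well. Finally, an orbital variety
of nilpotent order two is an irreducible finite union of $B$-orbits of upper triangular matrices,
so its closure is one of these varieties $\ov{\Or_\omega}$. \qed

\section*{Index of notation}

\noindent\ref{intro}\quad $G$, $\B$, $H$

\noindent\ref{setup}\quad $P$, $L$, $U$, $K$, $S$, $T$, $\Phi_L$, $\Phi^\pm$, $\alpha'$,
$X_\alpha$, $x\preceq z$, $\Phi_z$, $\Omega_z$, $\E_Y(z)$

\noindent\ref{betti}\quad $d_0$, $\mathcal{P}_Y$, $R_Y$

\noindent\ref{smoothness}\quad $\bar\alpha$, $m_z(Y)$

\noindent\ref{patterns}\quad $B$, $x_\sigma$, $\Or_\sigma$, $\sigma\preceq\omega$,
$d_\omega(\tau)$

\noindent\ref{admissible}\quad $N$, $\Z$, $\E$, $V$, $\pi$

\noindent\ref{ascending}\quad $\Phi_K$, $C_\alpha$

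\noindent\ref{levi}\quad $M$, $H_M$

\end{document}
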